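\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{rem}[teo]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbf}
\newcommand{\con}{\subseteq}
\newcommand{\rest}{\upharpoonright}
\DeclareMathOperator{\fin}{FIN}

\title{Tall ideals, colorings, and countable compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J. Lopez-Abad, V. Olmos-Prieto and C. Uzc\'ategui-Aylwin \cite{LOU} proved that a tall ideal which is $\mc B$-representable in $C(K)$, for a countable compactum $K$, contains a non-pathological $c$-coloring ideal, and therefore has a Borel selector. We give a short, self-contained proof. It consists of a diagonalization over the points of $K$, the finite intersection property, and one coloring with two colors. It also identifies the coloring ideal: its members are those sets of the given ideal that have boundedly many points in each piece of a suitable partition of $\N$ into finite intervals.
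\end{abstract}

\maketitle

\section{Introduction}

An ideal on $\N$ is \emph{tall} if each infinite set has an infinite subset in the ideal. Even for simply defined ideals it may be hard to find such a subset. By a theorem of K. Mazur \cite{Mazur}, an $F_\sigma$-ideal consists of the sets on which some lower semicontinuous submeasure is finite. Nevertheless, J. Greb\'ik and C. Uzc\'ategui \cite{GU} showed that for some tall $F_\sigma$-ideals no Borel function can make the selection. They also showed that a Borel selector does exist for \emph{$c$-coloring ideals}, the ideals generated by the homogeneous sets of a finite coloring of a front in the sense of C. St. J. A. Nash-Williams \cite{NW}.

Banach spaces supply many $F_\sigma$-ideals. L. Drewnowski and I. Labuda \cite{DL} associated to a sequence of vectors $\mb x=(x_n)_n$ the ideal
\[
\mc B(\mb x):=\Big\{A\con\N:\ \sup_{F\con A\text{ finite}}\Big\|\sum_{n\in F}x_n\Big\|<\infty\Big\},
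\]
and J. Mart\'inez, D. Meza-Alc\'antara and C. Uzc\'ategui \cite{MMU} proved that the ideals so obtained are exactly the non-pathological $F_\sigma$-ideals. A $c$-coloring ideal need not be one of them. This was shown in \cite{LOU} for the ideals of the random $d$-uniform hypergraphs, $d\ge3$, and by P. Leonetti \cite{Leo} for the ideal of the random graph.

Our subject is the theorem of J. Lopez-Abad, V. Olmos-Prieto and C. Uzc\'ategui-Aylwin that connects the two classes \cite[Theorem 6.19]{LOU}: \emph{if $K$ is a countable compactum, $\mb x$ is a sequence in $C(K)$ and $\mc B(\mb x)$ is tall, then $\mc B(\mb x)$ contains a non-pathological $c$-coloring ideal and has a Borel selector.} Their proof, the only earlier one known to us, passes to a compact family of finite sets in place of $K$ and expands the $x_n$ in the associated node basis. A first coloring produces approximate block sequences. A compact family defined from the coefficients is then placed, by transfinite induction, in the closure of a uniform front, and a second coloring compares the norms of two successive blocks of that front. The two colorings are combined, and non-pathology is treated by a separate argument based on the theorems of Dilworth and Mirsky.

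We proceed in the opposite order, choosing the ideal first and the coloring afterwards. The ideal is the intersection of $\mc B(\mb x)$ with the ideal generated by the selectors of a partition of $\N$ into long intervals. It is given by a supremum of measures, so it is non-pathological by definition. In Proposition \ref{prop:family} we check that its submeasure is controlled by a compact family of finite sets, and in Proposition \ref{prop:coloring} that every tall ideal with such a submeasure is \emph{equal} to a $c$-coloring ideal. Together they give Theorem \ref{thm:main}. No structure theory of countable compacta, Schauder bases, perturbation arguments, uniform fronts or chain decompositions are needed. In Subsection \ref{sub:finite}, which the main proof does not use, we recover two companion results of \cite{LOU}: a coloring of pairs suffices when $K$ has finite Cantor--Bendixson rank, and some tall ideal $\mc B(\mb x)$ cannot be represented in $c_0$.

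Several ingredients have earlier sources. Estimating the norms of all finite sums by those indexed by a compact family is also the strategy of \cite{LOU}, and compact families defined by level sets are a familiar tool for weakly null sequences (see \cite{LT}). Letting the least element of a set serve as a bound for the others is an idea we take from \cite{MMU}, where a coloring of the Schreier barrier gives Borel selectors for a special class of non-pathological ideals. The diagonalization is the standard proof that pointwise convergence on a countable set is quasinormal (see \cite{BRR}). As in \cite{LOU}, the passage from a coloring to a Borel selector is the theorem of \cite{GU}; we include its proof.

\section{Preliminaries}

Ideals are assumed to contain all finite sets, and $\mc P(\N)$ is allowed as an ideal. The ideal generated by a family $\mc A$ is $\langle\mc A\rangle$, and $\mc A\rest A:=\mc A\cap\mc P(A)$. The set $[M]^\omega$ of infinite subsets of $M\con\N$ carries the topology inherited from $2^\N$. Initial segments are always finite. For a finite set $s$, we let $M/s$ be the set of elements of $M$ that exceed every element of $s$. A \emph{compactum} is a non-empty compact Hausdorff space.

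A \emph{lower semicontinuous submeasure} (lscsm) is a monotone, subadditive map $\psi:\mc P(\N)\to[0,\infty]$ that vanishes at $\emptyset$, is finite on singletons, and satisfies $\psi(A)=\sup\{\psi(F):F\con A\text{ finite}\}$. Its ideal is $\fin(\psi):=\{A:\psi(A)<\infty\}$. Any supremum of $\sigma$-additive measures is a lscsm, provided that it is finite on singletons. Such submeasures, and their ideals, are called \emph{non-pathological}.

An ideal is \emph{$\mc B$-representable} in a Banach space $X$ if it equals $\mc B(\mb x)$ for a sequence $\mb x$ in $X$. When $X=C(K)$, each $t\in K$ gives a measure $\mu_t(A):=\sum_{n\in A}|x_n(t)|$. Separating the terms according to their sign at $t$, we get
\[
\sup_{F\con A\text{ finite}}\Big\|\sum_{n\in F}x_n\Big\|\ \le\ \sup_{t\in K}\mu_t(A)\ \le\ 2\sup_{F\con A\text{ finite}}\Big\|\sum_{n\in F}x_n\Big\|
\]
(with $4$ in place of $2$ for complex scalars). Hence
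\begin{equation}\label{eq:B}
\mc B(\mb x)=\Big\{A\con\N:\ \sup_{t\in K}\mu_t(A)<\infty\Big\}.
\end{equation}
For a partition $\mb P=(P_j)_j$ of $\N$ into finite sets we put
\[
\mc E(\mb P):=\Big\{A\con\N:\ \sup_j\#(A\cap P_j)<\infty\Big\}.
\]
This ideal is clearly tall.

\begin{defi}[Fronts, $c$-coloring ideals]
A family $\mc F$ of finite sets is a \emph{front} if every infinite subset of $\N$ has exactly one initial segment in $\mc F$. Given a finite coloring $c$ of $\mc F$, a set $A\con\N$ is \emph{$i$-homogeneous} if all members of $\mc F\rest A$ have color $i$, and $\hom(c)$ is the family of sets that are $i$-homogeneous for some $i$. The ideals $\langle\hom(c)\rangle$ are the \emph{$c$-coloring ideals}, also called \emph{front ideals}.
\end{defi}

A \emph{Borel selector} for a family $\mc A$ is a Borel map $S:[\N]^\omega\to[\N]^\omega$ with $S(M)\in\mc A\rest M$ for all $M$. The next result is obtained by observing that the usual proof of the Nash-Williams theorem involves only Borel choices.

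\begin{teo}[Greb\'ik--Uzc\'ategui \cite{GU}]\label{thm:selector}
If $\mc F$ is a front and $c:\mc F\to\{0,1\}$, then $\hom(c)$ has a Borel selector.
\end{teo}

\begin{proof}
For $s$ finite and $M$ infinite, let $c_s(M)$ be the color of the initial segment of $s\cup(M/s)$ that lies in $\mc F$. Each $c_s$ is continuous. Call $s$ \emph{good} if there is a Borel map $M\mapsto S_s(M)\in[M]^\omega$ such that $c_s$ is constant on $[S_s(M)]^\omega$ for each $M$. Members of $\mc F$ are good, as witnessed by the identity.

Suppose that $s\cup\{m\}$ is good for all $m\in\N/s$. Given $M$, put $M_0:=M/s$ and
\[
m_i:=\min M_i,\qquad M_{i+1}:=S_{s\cup\{m_i\}}(M_i\setminus\{m_i\}),\qquad e_i:=c_{s\cup\{m_i\}}(M_{i+1}).
\]
Let $e$ be the least value occurring infinitely often in $(e_i)_i$, and let $S_s(M):=\{m_i:e_i=e\}$. All of these are Borel functions of $M$. If $N\in[S_s(M)]^\omega$ has minimum $m_i$, then $N\setminus\{m_i\}\con M_{i+1}$, so $c_s(N)=e_i=e$. Thus $s$ is good.

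If $\emptyset$ were not good, we could therefore build, one point at a time, an infinite set with no good initial segment. This is impossible since $\mc F$ is a front. So $\emptyset$ is good, and $S_\emptyset$ is the required selector.
\end{proof}

\section{Coloring ideals from compact families}

This section gives a sufficient condition for $\fin(\psi)$ to be a $c$-coloring ideal. By a \emph{compact hereditary family} we mean a non-empty family $\mc G$ of finite subsets of $\N$, closed under taking subsets, such that every infinite set has an initial segment outside $\mc G$. We say that $\mc G$ \emph{controls} a lscsm $\psi$ if, for every $A\con\N$,
\[
\sup_{u\in\mc G\rest A}\psi(u)<\infty\quad\Longrightarrow\quad\psi(A)<\infty .
\]

\begin{defi}[The threshold coloring]
Let $\mc G$ be a compact hereditary family and let $\psi$ be a lscsm. Let $\mc F$ consist of the sets $\{m\}\cup s$, where $s$ is a finite set outside $\mc G$ whose proper initial segments are all in $\mc G$, and $m<\min s$. This is a front: an infinite set $M$ has exactly one initial segment in $\mc F$, obtained by taking $m=\min M$ and letting $s$ be the shortest initial segment of $M\setminus\{m\}$ outside $\mc G$. The \emph{threshold coloring} $c:\mc F\to\{0,1\}$ is given by
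\[
c(\{m\}\cup s)=1\quad\Longleftrightarrow\quad\psi(s)\le m .
\]
\end{defi}

\begin{prop}\label{prop:coloring}
If $\mc G$ controls $\psi$ and $\fin(\psi)$ is tall, then $\fin(\psi)=\langle\hom(c)\rangle$ for the threshold coloring $c$.
\end{prop}

\begin{proof}
If $\psi(A)\le k\in\N$, then $A\setminus[0,k)$ is $1$-homogeneous. Hence $\fin(\psi)\con\langle\hom(c)\rangle$. By tallness, it also follows that every infinite set contains an infinite $1$-homogeneous set, and so a member of $\mc F$ of color $1$. Thus all $0$-homogeneous sets are finite.

It remains to show that $\psi(H)<\infty$ when $H$ is infinite and $1$-homogeneous. Put $m:=\min H$ and $H':=H\setminus\{m\}$. Given $u\in\mc G\rest H'$, let $s$ be the shortest initial segment of $u\cup(H'/u)$ outside $\mc G$. As $\mc G$ is hereditary, $u\con s$. Since $\{m\}\cup s$ belongs to $\mc F\rest H$, it has color $1$, so $\psi(u)\le\psi(s)\le m$. Because $\mc G$ controls $\psi$, we get $\psi(H')<\infty$, and hence $\psi(H)<\infty$.
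\end{proof}

\section{Tall ideals in spaces of continuous functions}

We now find a compact family for a tall ideal represented in $C(K)$. It records which of the functions can be simultaneously large at one point, where the meaning of ``large'' is fixed by a diagonalization.

\subsection{Countable compacta}

Fix a countable compactum $K=\{t_i:i\in\N\}$, with repetitions allowed, and a sequence $\mb x$ in $C(K)$ such that $\mc B(\mb x)$ is tall. For $t\in K$ and $\delta>0$, the set $\{n:|x_n(t)|\ge\delta\}$ has no infinite subset in $\mc B(\mb x)$, by \eqref{eq:B}, so it is finite. Thus $x_n\to0$ pointwise, and we can choose integers $0=n_0<n_1<\cdots$ such that
\begin{equation}\label{eq:diag}
|x_n(t_i)|<2^{-j}\qquad\text{whenever } i<j \text{ and } n\ge n_j .
\end{equation}
Let $P_j:=[n_j,n_{j+1})$ and $\mb P:=(P_j)_j$, and define
\[
\psi(A):=\max\Big\{\sup_{t\in K}\mu_t(A),\ \sup_j\#(A\cap P_j)\Big\}.
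\]
This is a supremum of measures and is finite on singletons, so it is a non-pathological lscsm. By \eqref{eq:B}, we have $\fin(\psi)=\mc B(\mb x)\cap\mc E(\mb P)$.

\begin{defi}[The level family]\label{def:level}
For $j\in\N$, $n\in P_j$ and $t\in K$, let
\[
C_n:=\{z\in K:|x_n(z)|\ge2^{-j}\},\qquad L_t:=\{k\in\N:t\in C_k\}.
\]
The \emph{level family} $\mc G$ consists of all sets that are contained in some $L_t$ or in some $P_j$.
\end{defi}

\begin{prop}\label{prop:family}
The level family is a compact hereditary family that controls $\psi$.
\end{prop}

\begin{proof}
By \eqref{eq:diag}, $L_{t_i}\con[0,n_{i+1})$. So each $L_t$ is finite, and $\mc G$ is a hereditary family of finite sets. It also follows that $\bigcap_{n\in M}C_n=\emptyset$ for every infinite $M$. The $C_n$ are closed and $K$ is compact, so $\bigcap_{n\in s}C_n=\emptyset$ for all sufficiently long initial segments $s$ of $M$. Such an $s$ is contained in no $L_t$, and if it is long enough to meet two of the intervals $P_j$, then $s\notin\mc G$.

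Now suppose that $\psi\le r$ on $\mc G\rest A$. Then $\#(A\cap P_j)\le r$ for all $j$, and $\mu_t(A\cap L_t)\le r$ for all $t$. Since $|x_n(t)|<2^{-j}$ for $n\in P_j\setminus L_t$, we have
\begin{equation}\label{eq:split}
\mu_t(A)\le\mu_t(A\cap L_t)+\sum_{j\ge0}2^{-j}\,\#(A\cap P_j).
\end{equation}
Therefore $\psi(A)\le3r$.
\end{proof}

We arrive at \cite[Theorem 6.19]{LOU}, together with a description of the coloring ideal.

\begin{teo}\label{thm:main}
Let $\mc I$ be a tall ideal that is $\mc B$-representable in $C(K)$, where $K$ is a countable compactum. Then $\mc I$ contains a non-pathological $c$-coloring ideal and has a Borel selector. More precisely, there are a partition $\mb P$ of $\N$ into finite intervals and a $2$-coloring $c$ of a front such that
\[
\langle\hom(c)\rangle=\mc I\cap\mc E(\mb P),
\]
and this ideal is non-pathological.
\end{teo}

\begin{proof}
Write $\mc I=\mc B(\mb x)$ and take $\mb P$ and $\psi$ as above. The non-pathological ideal $\fin(\psi)=\mc I\cap\mc E(\mb P)$ is tall, being an intersection of two tall ideals. By Propositions \ref{prop:family} and \ref{prop:coloring}, it equals $\langle\hom(c)\rangle$ for the threshold coloring $c$. In particular $\hom(c)\con\mc I$, so the selector of Theorem \ref{thm:selector} is a Borel selector for $\mc I$.
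\end{proof}

\begin{rem}
Tallness cannot be omitted, since it follows from the conclusion. The countability of $K$ was used only to obtain \eqref{eq:diag}.
\end{rem}

\subsection{\texorpdfstring{Compacta of finite rank and $c_0$}{Compacta of finite rank and c0}}\label{sub:finite}

When $K$ has finite Cantor--Bendixson rank, the front can be taken to be $[\N]^2$. In \cite{LOU} this is deduced from the case of $c_0$ (Proposition 6.4 there; see also \cite{MMU}) and the isomorphic classification of the spaces $C(K)$. It can also be read off the sets $C_n$. We write $K^{(r)}$ for the $r$-th Cantor--Bendixson derivative of $K$.

\begin{prop}\label{prop:finite}
In Theorem \ref{thm:main}, suppose also that $K^{(d)}=\emptyset$ for some $d\in\N$. Then $\mc E(\mb Q)\con\mc I$ for some partition $\mb Q$ of $\N$ into finite intervals. In particular, $\mc I$ contains a non-pathological ideal $\langle\hom(c)\rangle$ with $c:[\N]^2\to\{0,1\}$.
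\end{prop}

\begin{proof}
We keep the notation of the previous subsection. Tallness gives $b:=\sup_n\|x_n\|<\infty$, because a set along which the norms tend to infinity has no infinite subset in $\mc B(\mb x)$.

For a non-empty closed $D\con K$, let $\rho(D)<d$ be the largest $r$ with $D\cap K^{(r)}\ne\emptyset$. The set $D\cap K^{(\rho(D))}$ is compact and discrete, hence finite, so it meets only finitely many $C_n$. For each $m$ we may therefore choose $g(m)>m$ such that every $n\ge g(m)$ has two properties: it is not in the same $P_j$ as $m$, and $C_n$ misses $D\cap K^{(\rho(D))}$ whenever $D$ is a non-empty intersection of some of $C_0,\dots,C_m$.

Call $A$ \emph{sparse} if $n\ge g(m)$ for all $m<n$ in $A$. If $A$ is sparse and $m_1<\dots<m_l$ belong to $A\cap L_t$, then the sets $D_i:=C_{m_1}\cap\dots\cap C_{m_i}$ contain $t$ and satisfy $d>\rho(D_1)>\dots>\rho(D_l)\ge0$. So $\#(A\cap L_t)\le d$, and \eqref{eq:split} gives $\mu_t(A)\le db+2$ for every $t$. Thus sparse sets belong to $\mc I$.

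Choose $0=q_0<q_1<\cdots$ with $q_{j+1}\ge g(m)$ for all $m<q_j$, and let $Q_j:=[q_j,q_{j+1})$. A set with at most one point in each $Q_j$ splits, according to the parity of $j$, into two sparse sets. Hence $\mc E(\mb Q)\con\mc I$. Finally, $\mc E(\mb Q)$ is defined by a supremum of counting measures, and it equals $\langle\hom(c)\rangle$ for the coloring that gives a pair color $0$ exactly when it lies in a single $Q_j$.
\end{proof}

\begin{ex}
For $A\con\N\times\N$ write $A_k:=A\cap(\{k\}\times\N)$. The eventually different ideal
\[
\mc{ED}:=\{A\con\N\times\N:\ \exists r\ \forall k\ge r\ \ \#A_k\le r\}
\]
is tall, since an infinite set either has an infinite column or meets infinitely many columns. Let $K$ be the family of sets $s$ such that $s\con\{k\}\times\N$ and $\#s\le k+1$ for some $k$. It is a countable closed subset of $2^{\N\times\N}$. For the coordinate functions on $K$ we have
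\[
\sup_{s\in K}\mu_s(A)=\sup_k\min\{k+1,\#A_k\},
\]
so by \eqref{eq:B} they $\mc B$-represent $\mc{ED}$ in $C(K)$.

On the other hand, given a partition of $\N\times\N$ into finite sets, one can recursively choose a set with at most one point in each piece and infinitely many points in each column. This set is not in $\mc{ED}$. Since $c_0$ is a subspace of $C(\omega+1)$, Proposition \ref{prop:finite} shows that $\mc{ED}$ is not $\mc B$-representable in $c_0$. The example given for this purpose in \cite[Theorem 6.6]{LOU} has a further property that $\mc{ED}$ lacks: it contains $\hom(c)$ for no $2$-coloring $c$ of pairs.
\end{ex}

\end{document}
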